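\documentclass[11pt,a4paper]{article}
\usepackage[DIV=10]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gain}{\operatorname{gain}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Sign-Based Pivot Rules with Small Memory: Polynomial for Minimum Ratio Cycles, Superpolynomial for Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider pivot rules for the simplex method that choose the entering variable from the signs of the reduced costs and the contents of a bounded memory.
Our main result is a lower bound for all such rules at once.
We construct linear programs with $n$ constraints and polynomially many variables on which, after a random renumbering of the variables, every deterministic or randomized rule with $n^{1-\epsilon}$ bits of memory needs $2^{n^{\Omega(\epsilon)}}$ pivots.
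The bound remains superpolynomial for $n/\log^9 n$ bits, and it places no limit on the computation done by the rule.
In contrast, we show that one rule of this kind, with logarithmic memory, finds a cycle of minimum cost-to-time ratio in a strongly polynomial number of pivots.
\end{abstract}

\section{Introduction}

In the minimum ratio cycle problem, each edge of a directed graph carries a cost and a transit time, and one looks for the cycle whose total cost divided by its total time is smallest.
The problem is a standard testing ground for strongly polynomial algorithms.
For graphs with $n$ nodes and $m$ edges, Megiddo~\cite{Meg83} solved it in time $\tilde O(n^3)$, and Bringmann, Hansen, and Krinninger~\cite{BHK17} in time $\tilde O(m^{3/4}n^{3/2})$.
Behind this line of work stands the question of whether \emph{every} linear program can be solved in strongly polynomial time.
The most studied approach is to search for a pivot rule under which the simplex method takes polynomially many steps.
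This also matters for quantitative verification, since a strongly polynomial rule that uses only signs of minors of the input would solve mean payoff games~\cite{ABGJ14}.

The simplest way for a rule to ignore the size of the numbers is to look only at the signs of the reduced costs.
We call such rules \emph{sign-based}.
Examples are Bland's rule, its randomized version, Random-Edge, and Cunningham's round-robin rule.
Each of these is known to be superpolynomial, but the proofs are fitted to the individual rule.
They leave open whether some other schedule, some mixture, or some rule that adapts to its experience is polynomial.

\subparagraph{Our results.}
We show that no sign-based rule with small memory is polynomial.
For linear programs with $n$ equality constraints and $n^{O(1)}$ variables, a rule with $s \ge n^{1/9}$ bits of memory needs
\[
2^{\Omega((n/s)^{1/8})}
\]
pivots in the worst case (Theorem~\ref{thm:main} in Section~\ref{sec:lower}).
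The bound is superpolynomial up to $s=n/\log^9 n$, which is within a polylogarithmic factor of the space needed to write down a basis.
The rule may be randomized, may change with time, and may compute arbitrary functions.
The hard program depends only on the parameters, and a random numbering of its variables defeats any given rule with overwhelming probability.
The bound extends to rules that may also compare reduced costs with each other (Corollary~\ref{cor:main}).

Sign-based rules are nevertheless strong enough for the minimum ratio cycle problem.
We give a deterministic rule with $O(\log m)$ bits of memory that needs $O(m^4n^2\log m)$ pivots on this problem, for every numbering and every starting basis (Theorem~\ref{thm:ratio} in Section~\ref{sec:ratio}).
This does not improve the running time for ratio cycles.
It shows that signs alone suffice there, whereas they do not suffice in general.

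Our lower bound has two limitations.
First, it does not cover rules that inspect the constraint matrix or the objective gain of a pivot, or rules with large memory such as Zadeh's rule and Random-Facet.
Second, our programs have repeated columns, and the rule is not told which of the columns of reduced cost zero are basic.

The main difficulty is that the sign vector is itself a memory.
By choosing its pivots, a rule can write far more than $s$ bits into the current basis and read them back later.
Our linear program simulates a binary counter and regularly erases this information.
The part that the counter must retain is hidden behind reduced costs that are exactly zero.
For the remaining part, a sequence of cleaning stages repeatedly halves the amount that the rule can carry along.
Afterwards the rule knows too little to tell the high bits of the counter from the low ones.

\subparagraph{Prior Work.}
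Klee and Minty~\cite{KM72} gave the first exponential lower bound for the simplex method.
For the sign-based rules named above, the following is known:
\begin{itemize}
\item Bland's rule is exponential~\cite{AC78}, and so is Cunningham's rule~\cite{AF17}.
\item Random-Edge can need $2^{\Omega(n^{1/4})}$ pivots~\cite{FHZ11}.
\item The randomized version of Bland's rule can need $2^{n^{\Omega(1)}}$ pivots, even for shortest paths~\cite{FHZ14}.
\end{itemize}
Our theorem implies a bound of $2^{n^{\Omega(1)}}$ for each of them, with a smaller exponent.
Zadeh's rule~\cite{Fri11,DFH23} and Random-Facet~\cite{FHZ11,FHZ14} have lower bounds of their own.

There are fewer results on several rules at once.
Amenta and Ziegler~\cite{AZ99} gave a common framework for the classical examples, and Disser and Mosis~\cite{DM23} gave one family that is hard for all combinations of three classical rules.
Closest to our work are the superpolynomial bounds of Disser, Loho, Maat, and Mosis~\cite{DLMM25} for rules that see only \emph{rankings} of the improving variables.
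They treat rules with limited memory that see the ranking by index, and memoryless rules that also see the rankings by reduced cost and by objective gain.
We do not cover the last ranking.
On the other hand, we allow the full sign vector with the actual indices, randomization, and $2^{n^{1-\epsilon}}$ memory states.
We are not aware of an earlier superpolynomial bound for all sign-based rules, even without memory.

For minimum ratio cycles and deterministic Markov decision processes, Dantzig's rule is strongly polynomial~\cite{PY15,HKZ14}, but it relies on the magnitudes of the reduced costs.
Howard's policy iteration was recently shown to be exponential, already for minimum mean cycles~\cite{ZY26}.
The underlying shortest path problem with real weights can now be solved in almost linear time~\cite{HLLZ26}.

Several of our ingredients have precedents.
Counters whose high bits are repeatedly distracted, and counters with two gadgets per bit, are due to Friedmann~\cite{Fri09,Fri11}; see also~\cite{Fea10}.
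Repeating columns to bias a random choice appears in~\cite{FHZ14}.
Union bounds over memory states are standard in time-space trade-offs~\cite{BC82}.
In Section~\ref{sec:ratio} we follow~\cite{PY15} in combining geometric progress with the elimination of edges, and we grow the instance incrementally, in the spirit of~\cite{DKNV20}.

\section{Preliminaries}

\subsection{Sign-Based Pivot Rules}

We consider linear programs $\max\{c^\top x \mid Ax=b,\ x\ge 0\}$ with $n$ constraints and $m$ variables, also called columns.
All our programs are bounded and \emph{nondegenerate}, meaning that the basic variables are positive at every feasible basis.
A column is \emph{improving} if its reduced cost is positive.
A pivot brings an improving column into the basis.
The leaving column is then unique and the objective strictly increases, so every sequence of pivots is finite.

\begin{definition}
A deterministic \emph{sign-based rule with $s$ bits of memory} is an arbitrary function of the following kind.
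It receives $n$, $m$, the number of pivots made so far, a memory state in $\{0,1\}^s$, and the vector in $\{-,0,+\}^m$ of signs of the reduced costs.
It returns the index of an improving column and a new memory state.
A randomized rule is a probability distribution over deterministic rules.
\end{definition}

In particular, random bits are not charged to the memory and can be read repeatedly.

\subsection{Random Numberings}

Consider a run of the simplex method from some basis, and let $I$ be the set of columns that are improving at the start.
A \emph{survivor} is a column that has been improving at every basis of the run so far, including the current one.
The run \emph{respects} a linear order $\prec$ on $I$ if, whenever a survivor enters, it is the $\prec$-first survivor.
Pivots on other columns are not restricted.

\begin{lemma}\label{lem:symmetry}
Fix a linear program, a feasible basis, and a deterministic sign-based rule together with its state.
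Number the columns uniformly at random.
Then one can define, jointly with the numbering, a uniformly distributed linear order on $I$ that the run respects.
\end{lemma}

\begin{proof}
Condition on the columns that have entered so far.
They determine the set $U$ of survivors.
Condition also on the numbers of all columns outside $U$.
Permuting the numbers within $U$ changes no sign vector seen so far, and no column of $U$ has entered.
Hence the numbering of $U$ is still uniform, and the next index returned by the rule is determined.
If this index belongs to a survivor, then the entering column is uniform in $U$.

We build the order as a list.
Whenever a survivor is about to enter, draw unlisted columns of $I$ uniformly at random and append them, as long as they are not survivors.
At the first draw that gives a survivor, append the entering column instead.
All survivors are unlisted, and both the drawn and the entering column are uniform in $U$.
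So each appended column is uniform among the unlisted ones, given the list so far.
When the run ends, append the remaining columns in random order.
\end{proof}

\subsection{Minimum Ratio Cycles as a Linear Program}\label{sec:ratio LP}

Let $G$ be a directed graph with costs $c(e)$ and transit times $t(e)>0$ in which every node has an outgoing edge.
For discount factors $\gamma(e)\in(0,1)$, consider the program
\begin{equation}\label{eq:ratio LP}
\max\ -\sum_e c(e)x_e \quad\text{s.t.}\quad \sum_{e \text{ out of } v}x_e-\sum_{e\text{ into }v}\gamma(e)x_e=1 \ \text{ for all } v,\qquad x\ge 0 .
\end{equation}
The following facts are standard; see~\cite{PY15,HKZ14}.
The feasible bases are the \emph{policies}, which select one outgoing edge at each node.
A policy defines values by $\val(v)=c(e)+\gamma(e)\val(w)$ for each of its edges $e=(v,w)$.
An edge $e=(v,w)$ is improving if and only if $c(e)+\gamma(e)\val(w)<\val(v)$.
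Pivoting on it replaces the policy edge at $v$, strictly decreases $\val(v)$, and increases no value.

Set $\gamma(e)=1-\alpha t(e)$.
As $\alpha\to0$, the quantity $\alpha\val(v)$ tends to the ratio of the cycle that the policy reaches from $v$.
Thus, for all sufficiently small $\alpha>0$, an optimal policy contains a minimum ratio cycle.

\section{Lower Bound for General Linear Programs}\label{sec:lower}

This section proves the following statement.

\begin{theorem}\label{thm:main}
Let $N$ be sufficiently large and $N\le s\le 2^N$.
There is a bounded, nondegenerate linear program with $n=\Theta(N^8s)$ constraints, $n^{O(1)}$ variables, and coefficients of $O(N^2)$ bits, together with a feasible starting basis, such that the following holds.
If the variables are numbered uniformly at random, then every sign-based rule with $s$ bits of memory makes at least $2^N$ pivots with probability at least $1-2^{-s}$.
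\end{theorem}

We first describe a combinatorial system and realize it as a linear program.
We then show that the system counts whenever certain orders are respected, and finally that every rule respects such orders.
Throughout, set
\[
L=4^N,\qquad \Delta=N^3s,\qquad \eta=2^{-N^2}.
\]

\subsection{Hubs, Valves, and Cells}

The system consists of \emph{hubs}.
Each hub owns some \emph{valves}, and each valve owns some \emph{cells}.
There are two \emph{counter hubs} $(j,+)$ and $(j,-)$ at each level $j=0,\dots,N$, and there are \emph{timers} $A_1,\dots,A_N,B$.

Let $H$ be a vector with one real entry per hub.
Define the affine functions
\[
D_{N+1}=1,\qquad D_j=2\bigl(H_{(j,+)}+H_{(j,-)}\bigr)-1\quad(0\le j\le N).
\]
Each hub $v$ has an affine \emph{target} $d_v(H)$:
\[
d_{(j,\pm)}=\pm D_{j+1},\qquad d_{A_1}=-D_0,\qquad d_{A_{k+1}}=2H_{A_k}-1,\qquad d_B=D_0 .
\]
We list the hubs as $v_1,\dots,v_{3N+3}$: first the counter hubs by decreasing level, then $A_1,\dots,A_N,B$.
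Each target depends only on earlier hubs.

Each valve $g$ has a \emph{capacity} $\theta_g$ and an affine \emph{signal} $S_g(H)$.
Every counter hub at level $j$ has its own valves of types $Y_0,\dots,Y_{N-1}$ and, if $j\ge1$, one of type $X$.
Every timer has one valve of type $T$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
type & number of cells & capacity & signal\\\hline
$Y_0$ & $2N^5s$ & $2N^5s$ & $L^2(H_{A_1}+H_B-1)$\\
$Y_k$, $1\le k<N$ & $2N^6s$ & $2N^6s$ & $L(H_{A_{k+1}}-H_{A_k})$\\
$X$ at level $j$ & $(N+1)\Delta$ & $j\Delta-\frac12$ & $\sum_{j'<j}(D_{j'}-1)$\\
$T$ & $2N^6s$ & $2N^6s$ & $0$
\end{tabular}
\end{center}

In a \emph{configuration}, every cell is \emph{open}, \emph{closed}, or \emph{half-closed}, subject to the following restrictions.
An $X$-valve has at most $\theta_g-\frac12$ closed cells.
If it has exactly that many, it may also have one half-closed cell, and it is then called \emph{full}.
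There are no other half-closed cells.
The \emph{opening} of a valve is $a_g=1-k_g/\theta_g$, where $k_g$ counts its closed cells and a half-closed cell counts as $\frac12$.
A hub is \emph{shut} if all its valves have opening $0$.

A configuration determines \emph{ideal values} $\hat H$, recursively along the list of hubs:
\[
\hat H_v=d_v(\hat H)\ \text{ if $v$ is shut},\qquad \hat H_v=0\ \text{ otherwise}.
\]
They are integers of absolute value $2^{O(N)}$, and every $d_v(\hat H)$ is odd.
For a valve $g$ of hub $v$, let
\[
\Gamma_g=\sum_{h\text{ valve of }v}a_h\bigl(S_h(\hat H)-S_g(\hat H)\bigr).
\]
We say that $g$ \emph{wants to close} if $\Gamma_g>0$, or if $\Gamma_g=0$ and $d_v(\hat H)>0$.
Otherwise it \emph{wants to open}.
In particular, the sign of the target decides whenever the hub is shut or all its signals are equal.
It always decides for a timer.

\subsection{The Linear Program}

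\begin{lemma}\label{lem:LP}
There is a bounded, nondegenerate linear program with $\Theta(N^8s)$ constraints, $M=\Theta(N^8s)$ variables, and coefficients of $O(N^2)$ bits, whose feasible bases correspond to the configurations.
Among its variables are $y_i,z_i$ for each cell $i$ and $w_g$ for each $X$-valve $g$.
The improving variables are exactly the following.
\begin{enumerate}
\item If $g$ is not full and wants to close: the $y_i$ of its open cells. The pivot closes cell $i$, or half-closes it if $g$ is an $X$-valve that already has $\theta_g-\frac12$ closed cells.
\item If $g$ is not full and wants to open: the $z_i$ of its closed cells. The pivot opens cell $i$.
\item If $g$ is full and wants to open: the variable $w_g$. The pivot opens the half-closed cell.
\end{enumerate}
The sign vector does not depend on which cells of a full valve are closed or half-closed.
\end{lemma}

\begin{proof}
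We use one more variable $f_v$ for each hub, and all variables are nonnegative.
For each valve $g$ of hub $v$ we impose
\[
y_i+z_i=f_v/\theta_g\quad\text{for all cells $i$ of $g$},\qquad\qquad w_g=f_v-\sum_{i\in g}y_i .
\]
The second equation is a constraint if $g$ is an $X$-valve, and only defines the abbreviation $w_g$ otherwise.
Let $\beta_{v_k}=16^{-k}$.
For a vector $x$ of variables, put
\[
\Psi(x,H)=\beta^\top H+\sum_v\Bigl(\eta^3f_v\bigl(d_v(H)-H_v\bigr)+\sum_{g\in v}w_g\bigl(\eta^2S_g(H)-H_v\bigr)\Bigr).
\]
This is affine in $H$.
For each hub $v$ we add the \emph{hub constraint} that the coefficient of $H_v$ in $\Psi$ is zero, and we maximize $\Psi(x,0)$.
For feasible $x$, the objective therefore equals $\Psi(x,H)$ for every $H$.

Given a configuration, declare nonbasic the $y_i$ of open cells, the $z_i$ of closed cells, and the $w_g$ of full valves.
The number of remaining variables equals the number of constraints.

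\emph{Feasibility.}
Define the affine map
\[
\Phi_v(H)=\frac{\eta^3d_v(H)+\eta^2\sum_{g\in v}a_gS_g(H)}{\eta^3+\sum_{g\in v}a_g}.
\]
Let $J$ be its linear part, indexed along the list of hubs, and let $\tilde J_{k\ell}=16^{\ell-k}J_{k\ell}$.
Each $\Phi_v$ is a convex combination of $d_v$ and the functions $\eta^2S_g$.
Targets involve only earlier hubs, with coefficients of absolute value at most $2$.
So all absolute row and column sums of $\tilde J$ are at most $2/15+2^{O(N)}\eta^2\le1/4$.

Setting the nonbasic variables to zero gives $w_g=a_gf_v$.
With $F_v=(\eta^3+\sum_{g\in v}a_g)f_v$, the hub constraints become $F=\beta+J^\top F$.
For $\tilde F_k=16^kF_{v_k}$ this reads $\tilde F=\mathbf 1+\tilde J^\top\tilde F$.
This system has a unique solution, and its entries lie in $[2/3,4/3]$.
Hence $f_v>0$ for all $v$.
Every other basic variable is a positive multiple of some $f_v$; for a half-closed cell, $y_i=z_i=f_v/(2\theta_g)$.
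So every configuration is a nondegenerate feasible basis.

\emph{Pivots.}
Each change listed in the lemma exchanges the stated variable for one other variable and leads to a configuration.
It is therefore the result of the pivot.
The only other nonbasic variables belong to cells $i$ of full valves.
Bringing in such a variable makes $i$ exchange its state with the half-closed cell.
Thus every edge of the feasible region that starts at a configuration ends at a configuration.
As the graph of a pointed polyhedron is connected, there are no other vertices and no unbounded edges.

\emph{Reduced costs.}
The map $\Phi$ is a contraction with factor $1/4$ in the norm $\max_v\beta_v|H_v|$.
Let $H^*$ be its fixed point, and let $\rho_g=H_v^*-\eta^2S_g(H^*)$ for each valve $g$ of hub $v$.
The fixed point equation says $\eta^3(d_v(H^*)-H^*_v)=\sum_{g\in v}a_g\rho_g$.
So the objective at any feasible $x$ is
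\[
\Psi(x,H^*)=\beta^\top H^*+\sum_v\sum_{g\in v}\rho_g\,(a_gf_v-w_g).
\]
If $g$ is full, then $a_gf_v-w_g=-w_g$.
Otherwise $a_gf_v-w_g=\sum_{i\text{ open}}y_i-\sum_{i\text{ closed}}z_i$, with sums over the cells of $g$.
This expresses the objective in the nonbasic variables.
The cell variables of a full valve have reduced cost zero, and $\rho_g$ depends only on the openings.
This proves the last sentence of the lemma.

It remains to determine the sign of $\rho_g$.
A hub has at most three different capacities, each at most $2^{O(N)}$ because $s\le2^N$.
So every nonzero $a_g$ or $\Gamma_g$ has absolute value at least $2^{-O(N)}$.
We have $\Phi_v(\hat H)=\hat H_v$ if $v$ is shut, and $|\Phi_v(\hat H)|\le2^{O(N)}\eta^2$ otherwise.
By contraction, $\|H^*-\hat H\|_\infty\le2^{O(N)}\eta^2$.
Therefore
\begin{align*}
\Bigl(\eta^3+\sum_{h\in v}a_h\Bigr)\rho_g
&=\eta^2\sum_{h\in v}a_h\bigl(S_h(H^*)-S_g(H^*)\bigr)+\eta^3d_v(H^*)-\eta^5S_g(H^*)\\
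&=\eta^2\,\Gamma_g+\eta^3d_v(\hat H)\pm2^{O(N)}\eta^4 .
\end{align*}
For large $N$, this is positive if $g$ wants to close and negative otherwise.
\end{proof}

To obtain the program of Theorem~\ref{thm:main}, we repeat columns.
Let $r=M^5$.
The number of identical copies of a variable is called its \emph{speed}:
\begin{center}
\begin{tabular}{c|cccc}
variable & $f_v$, and $y_i$ in an $X$-valve & $y_i$ in a $Y$-valve & $y_i$ in a timer & $z_i$ and $w_g$\\\hline
speed & $1$ & $r$ & $r^2$ & $r^3$
\end{tabular}
\end{center}
There are at most $M^{16}$ columns.
A feasible basis is now a configuration together with one copy of each basic variable, so the program remains bounded and nondegenerate.
Neither the sign vector nor the configuration after a pivot depends on the choice of copies.
We start from the configuration in which all cells are open.

\subsection{Counting}

We divide the intended run into \emph{stages} $(b,q)$, in lexicographic order, where $0\le b\le2^N-2$ and $0\le q\le N+2$.
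The pair $(2^N-1,0)$ marks the end.
Let $b_N\dots b_1$ be the binary expansion of $b$ and let $b_{N+1}=1$.
Let $b_0=0$ if $q\le N$, and $b_0=1$ otherwise.
Let $j^*$ be the lowest level $j\ge1$ with $b_j=0$.

The \emph{active} hub of level $j$ is $(j,+)$ if $b_{j+1}=1$, and $(j,-)$ otherwise.
In each stage, the hubs fall into three classes.
\begin{itemize}
\item The \emph{set} hubs are the active hubs of the levels $j$ with $b_j=1$, the timers $A_1,\dots,A_q$ if $q\le N$, and the timer $B$ if $q=N+2$.
\item The \emph{stale} hubs were set in the preceding stage but are no longer set. For $q=N+1$ these are $A_1,\dots,A_N$. For $q=0$ and $b>0$ they are $B$ and the inactive hubs of all levels below the lowest $1$ of $b$. Other stages have none.
\item All other hubs are \emph{idle}.
\end{itemize}
One idle hub is the \emph{runner}, and the stage ends when it becomes shut.
Certain valves of idle counter hubs are \emph{guards}.
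Both are listed in the table below, where
\[
K_0=N^5s,\qquad K_1=K_2=N^6s,\qquad K_q=\max\{s,\lceil K_{q-1}/2\rceil\}\quad(q\ge3).
\]
For large $N$ we have $K_N=K_{N+1}=K_{N+2}=s$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
$q$ & runner & guards & exceptions\\\hline
$0$ & $A_1$ & $Y_0$ & $X$ arbitrary\\
$1$ & $A_2$ & $Y_1$ & $X$ and $Y_0$ arbitrary\\
$2$ & $A_3$ & $Y_2$ & $X$ arbitrary but not full; $<K_1$ in $Y_1$\\
$3,\dots,N-1$ & $A_{q+1}$ & $Y_q$ & $<K_{q-1}$ in $Y_{q-1}$\\
$N$ & active hub of level $0$ & $X$ & $<K_{N-1}$ in $Y_{N-1}$\\
$N+1$ & $B$ & $Y_0$ & $<K_N$ in $X$\\
$N+2$ & active hub of level $j^*$ & $X$ at levels $>j^*$ & $<K_{N+1}$ in $Y_0$
\end{tabular}
\end{center}
A configuration is \emph{admissible} for $(b,q)$ if all set and stale hubs are shut, and all cells of idle hubs are open apart from the exceptions in the table.
An entry ``$<K$ in $Y_k$'' permits fewer than $K$ closed cells in total in the $Y_k$-valves of idle hubs, and likewise for $X$.

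The starting configuration is admissible for $(0,0)$.
In an admissible configuration, all cells of guards are open.
The hubs that are set or stale in the next stage are exactly the currently set hubs and the runner.

\begin{lemma}\label{lem:wants}
Fix a stage and a configuration such that
\begin{itemize}
\item every set hub is shut and no idle hub is shut,
\item every guard of type $Y$ has opening at least $1/2$, and no guard of type $X$ is full, and
\item every hub with a guard has another valve of positive opening.
\end{itemize}
Then the guards, the valves of the runner, and the valves of set hubs want to close.
All other valves want to open, except possibly the $X$- and $Y_0$-valves of stale hubs.
\end{lemma}

\begin{proof}
All targets and signals are evaluated at $\hat H$.
Stale hubs may or may not be shut.

We first determine the targets.
By downward induction on $j$, we have $D_j=1$ if $b_j=1$, and $D_j\le-1$ if $b_j=0$, with equality unless a stale counter hub at level $j$ or above is shut.
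Here we use that stale counter hubs are inactive and lie below all set counter hubs.
So active hubs have positive targets and inactive hubs have negative targets.
If $q\le N$, then $D_0\le -1$, with equality for $q\ge1$.
The set timers then have ideal value $1$, the timer $A_{q+1}$ has a positive target if $q<N$, and the remaining timers have negative targets.
If $q>N$, then $D_0=1$.
Then $B$ has target $1$, and every $A_k$ has a negative target and an ideal value at most $0$.
This proves the claim for timers and for set hubs.

For the other counter hubs we need the signals.
The signal of an $X$-valve is never positive.
If no counter hub is stale, it equals $-2$ times the number of lower levels $j'$ with $b_{j'}=0$.
In each case below, a guard has strictly the smallest signal in its hub, so it wants to close by the third hypothesis.

\emph{Case $q\in\{0,N+1\}$.}
Both $\hat H_{A_1}$ and $\hat H_B$ are at most $0$, so $Y_0$ has signal at most $-L^2$.
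Since $|D_j|\le2^{N+2}$ and $|\hat H_{A_k}|\le2^N$, all other signals have absolute value at most $2^{N+1}L$.
Thus, in an idle counter hub, every valve $g$ other than the guard has
\[
\Gamma_g\le-L^2/2+2(N+1)2^{N+1}L<0 .
\]
Stale counter hubs occur only for $q=0$.
Then no $A_k$ is shut, so $Y_1,\dots,Y_{N-1}$ have signal $0$, which is the largest signal.
For these valves $\Gamma_g\le0$ and the target is negative, so they want to open.

\emph{Case $1\le q<N$.}
The guard $Y_q$ has signal $-L$, the other $Y$-valves have signal $0$, and the signal of $X$ lies in $[-2N,0]$.
Every valve $g$ of an idle counter hub other than the guard has $\Gamma_g\le-L/2+2N(N+1)<0$.

\emph{Case $q\in\{N,N+2\}$.}
All $Y$-valves have signal $0$.
In an idle hub above the level of the runner, $X$ is a guard with negative signal and positive opening.
So the $Y$-valves have $\Gamma_g<0$.
At the level of the runner and below, all signals are $0$ and the target decides.
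The runner is the only idle hub at these levels that is active.
\end{proof}

Fix an admissible configuration and a linear order $\prec$ on its improving columns.
Order the improving \emph{variables} according to their first copies.
Let $x^*$ be the last improving variable of the runner if $q\le N+1$.
If $q=N+2$, let $x^*$ be the $(j^*\Delta)$-th improving variable of the runner's $X$-valve.
We call $\prec$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Every improving variable is preceded by fewer than $K_q$ variables of lower speed.
\item[(G2)] If $q=N+2$, then in each guard fewer than $(j^*+1)\Delta$ variables precede $x^*$.
\end{enumerate}

\begin{lemma}\label{lem:stage}
Suppose that a run starts at a configuration admissible for $(b,q)$ and respects a good order.
Then it reaches a configuration admissible for the next stage, after at least one pivot and without any pivot in a set hub.
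\end{lemma}

\begin{proof}
At least $K_q$ variables of the runner have the same speed as $x^*$ and come no later than $x^*$.
By (G1), every improving variable that is faster than $x^*$ therefore precedes $x^*$.
This applies to all improving $z_i$ and $w_g$.
For $q=N+2$ it also applies to the improving variables in the runner's $Y$-valves.

We show by induction that the hypotheses of Lemma~\ref{lem:wants} hold until $x^*$ enters.
They hold at the start.
As long as they hold, the valves covered by that lemma keep their preferences.
By Lemma~\ref{lem:LP}, the initially improving variables of these valves stay improving until they enter, so they enter in the order $\prec$.
In the runner and in the guards, no other variable becomes improving.
We check the hypotheses after a further pivot on a variable other than $x^*$.

Set hubs have no improving variables and remain shut.
The runner is not yet shut.
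Every other idle hub started with an entirely open valve that is not a guard.
That valve wants to open, and hence it is still entirely open.
If $q\le N+1$, the improving variables of guards are slower than $x^*$, so by (G1) fewer than $K_q$ of them have entered in total.
A guard of type $Y$ has at least $2K_q$ cells, and filling a guard of type $X$ takes at least $\Delta>K_N$ pivots.
If $q=N+2$, filling a guard takes at least $(j^*+1)\Delta$ pivots, which (G2) excludes.
This completes the induction.

Since $x^*$ remains improving and runs are finite, $x^*$ eventually enters.
This pivot shuts the runner.
By then all initially improving $z_i$ and $w_g$ of the covered valves have entered.
So each covered valve that wants to open is now entirely open if it was not full at the start, and is no longer full otherwise.

Outside the set hubs, full valves occur only for $q\le1$.
Valves not covered by Lemma~\ref{lem:wants} occur only for $q=0$, and they have type $X$ or $Y_0$.
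Apart from these, the only cells outside the set hubs and the runner that are not open lie in the guards.
For $q\le N+1$ there are fewer than $K_q$ such cells, and for $q=N+2$ they lie in $X$-valves.
All of this is permitted by the exceptions of the next stage.
\end{proof}

\subsection{Number of Pivots}

Call two configurations admissible for $(b,q)$ \emph{equivalent} if they differ only inside the $X$-valves of set hubs.
These valves are full.
The next lemma shows that bad orders are rare enough for a union bound over equivalence classes.

\begin{lemma}\label{lem:count}
Fix a stage $(b,q)$.
\begin{enumerate}
\item There are at most $M^{2K_q}$ equivalence classes of admissible configurations.
\item For each admissible configuration, a uniformly random order violates (G1) with probability at most $M^{1-4K_q}$, and (G2) with probability $2^{-\Omega(N^2s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
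The $X$-valves have at most $3N^5s$ cells in total, and so at most $3^{3N^5s}\le M^{K_0}$ joint states.
The $X$- and $Y_0$-valves together have at most $6N^6s$ cells, and so at most $M^{K_1}$ joint states.
There are at most $M^K$ sets of fewer than $K$ cells.
The number of classes is thus at most $M^{K_q}$ for $q\le1$, at most $M^{K_0+K_1}$ for $q=2$, and at most $M^{K_{q-1}}$ for $q\ge3$.
Each of these is at most $M^{2K_q}$.

For (G1), generate the order by giving the columns independent exponential times of rate $1$.
The first copy of a variable of speed $\sigma$ then appears at an exponential time $\tau$ of rate $\sigma$.
Let $K=K_q$.
Any $K$ given slower variables all appear before $\tau$ with probability at most $\mathbb E[(\sigma\tau/r)^K]=K!/r^K$.
So (G1) fails with probability at most
\[
M\binom MK\frac{K!}{r^K}\le M\Bigl(\frac Mr\Bigr)^K=M^{1-4K}.
\]

For (G2), use independent uniform times in $[0,1]$ instead.
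Each guard and the runner's $X$-valve has $(N+1)\Delta$ improving variables, all of speed $1$.
In expectation, $(j^*+\frac12)\Delta$ of them appear before time $(j^*+\frac12)/(N+1)$.
If each of these at most $2N$ counts deviates from its mean by less than $\Delta/2$, then (G2) holds.
By Hoeffding's inequality, this fails with probability at most $4N\exp(-\Delta/(2N+2))=2^{-\Omega(N^2s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By averaging over the random bits, it suffices to treat a deterministic rule.
Only its first $2^N$ pivots matter.
By storing the number of pivots modulo $2^N$, we may therefore assume that the rule does not depend on time and has $s+N\le2s$ bits of memory.

For each stage, choose one representative of every equivalence class.
Consider a stage, one of its representatives $C$, and a memory state $\mu$.
Say that a numbering \emph{passes} this triple if the rule, started from $C$ and $\mu$, behaves as in the conclusion of Lemma~\ref{lem:stage}.
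By Lemmas~\ref{lem:symmetry} and~\ref{lem:stage}, a random numbering fails to pass with at most the probability that a uniformly random order is not good.

There are at most $2^{2s}\cdot2^N(N+3)\le2^{4s}$ choices of memory state and stage.
Recall that $K_q\ge s$, that $K_{N+2}=s$, and that $\log M=O(N)$.
By Lemma~\ref{lem:count}, the probability that some triple is not passed is at most
\[
2^{4s}\Bigl(M^{1-2s}+M^{2s}\,2^{-\Omega(N^2s)}\Bigr)\le2^{-s}.
\]

Fix a numbering that passes all triples.
Suppose that the actual run is at a configuration $C'$ admissible for some stage, with memory state $\mu$.
Let $C$ be the representative equivalent to $C'$.
The run from $C$ and $\mu$ makes no pivot in a set hub before the stage ends.
By the last sentence of Lemma~\ref{lem:LP}, the rule sees the same sign vectors from $C'$ as from $C$, and so it chooses the same columns.
Admissibility does not depend on which cells of a full valve are closed.
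Hence the actual run also reaches a configuration admissible for the next stage.
By induction it completes all $(2^N-1)(N+3)\ge2^N$ stages, each of which takes at least one pivot.
\end{proof}

\begin{corollary}\label{cor:main}
Fix $\epsilon>0$.
For every sign-based rule with $n^{1-\epsilon}$ bits of memory, there are linear programs with arbitrarily many constraints $n$ and encoding length $n^{O(1)}$ on which it needs $2^{n^{\Omega(\epsilon)}}$ pivots in expectation.
With $n/\log^9n$ bits of memory, it needs $n^{\omega(1)}$ pivots.
Both statements remain true if the rule is also told the order of the reduced costs.
\end{corollary}

\begin{proof}
For the first statement, assume $\epsilon\le1/2$ and apply Theorem~\ref{thm:main} with $N=\lceil s^{\epsilon/8}\rceil$.
Then $n=\Theta(s^{1+\epsilon})$, so $n^{1-\epsilon}\le s$ for large $s$.
For the second, take $N=\lceil\log^{1.1}s\rceil$.
Then $n=\Theta(s\log^{8.8}s)$, so $n/\log^9n\le s$ for large $s$.
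In both cases, averaging gives a fixed numbering that is hard for the rule.

For the last statement, let $Q=2^{n^{O(1)}}$ exceed the absolute ratio of any two nonzero reduced costs at any basis.
After numbering, multiply the $k$-th column and its objective coefficient by $Q^k$.
This preserves bases, pivots, and signs.
The absolute values of the nonzero reduced costs are now sorted by index.
Their order is therefore a function of the sign vector, and the rule acts as a sign-based rule.
\end{proof}

\section{Strongly Polynomial Rule for Minimum Ratio Cycles}\label{sec:ratio}

We now show that the lower bound does not carry over to the program~\eqref{eq:ratio LP}.
The \emph{incremental round-robin rule} runs in phases $k=1,\dots,m$.
Phase $k$ repeats the following steps:
\begin{enumerate}
\item If no edge with index at most $k$ is improving, end the phase.
\item Perform a \emph{sweep}: for $i=1,\dots,k$, pivot on edge $i$ if it is improving at that moment.
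\end{enumerate}
The rule is sign-based, and it stores only $k$ and $i$.

\begin{theorem}\label{thm:ratio}
Suppose that all discount factors lie in $[1-\frac1{6n},1)$.
For every numbering of the edges and every starting policy, the incremental round-robin rule solves~\eqref{eq:ratio LP} with $O(m^4n^2\log m)$ pivots.
In particular, it finds a minimum ratio cycle within this number of pivots.
\end{theorem}

\subsection{Structure of a Phase}

For a walk $W=(e_1,\dots,e_\ell)$, let
\[
\gamma(W)=\prod_i\gamma(e_i),\qquad c(W)=\sum_i\gamma(e_1)\cdots\gamma(e_{i-1})\,c(e_i),\qquad\kappa(W)=1-\gamma(W).
\]
Note that $\max_i\kappa(e_i)\le\kappa(W)\le\sum_i\kappa(e_i)$.

Fix a phase $k$ that makes a pivot, and let $e=(u,v)$ be edge $k$.
Call an edge \emph{available} if its index is at most $k$ or it lies in the current policy.
During the phase, the set of available edges only shrinks, and it does so at most $n$ times.
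Using the values at the start of the phase, replace the cost of each edge $a=(w,w')$ by $c(a)+\gamma(a)\val(w')-\val(w)$.
This shifts the value of each node by a constant and does not change the run.
Now all values are at most $0$, and all available edges other than $e$ have nonnegative cost.

The first pivot is on $e$ and makes $\val(u)$ negative.
From a node of negative value, the policy must lead to $u$ and continue along $e$.
So $e$ stays in the policy, and from now on $\lambda:=\val(u)\le c(e)$.

A \emph{loop} is a walk of available edges that starts with $e$, ends at $u$, and does not visit $u$ in between.
Put $\gain_W(\lambda)=\kappa(W)\lambda-c(W)$.
A loop is \emph{profitable} if its gain at the current $\lambda$ is positive, and an edge is \emph{alive} if it lies on a profitable loop.
As $\lambda$ never increases, the set of alive edges only shrinks.

Every proper suffix $P$ of a profitable loop satisfies
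\begin{equation}\label{eq:suffix}
c(P)+\gamma(P)\lambda<0 .
\end{equation}
For the suffix after $e$ this follows from $\lambda\le c(e)$, and for shorter ones from the nonnegativity of the costs.
A closed walk $C$ of available edges that avoids $e$ has $c(C)+\gamma(C)\xi\ge\xi$ for all $\xi<0$.
So deleting such a subwalk from a profitable loop does not decrease its gain.
Hence every alive edge lies on a profitable loop that is \emph{short}, meaning that it has at most $2n$ edges.

As long as some edge is alive, we divide the phase into \emph{epochs}.
At the start of an epoch, let $a^*$ be an alive edge that maximizes $\kappa^*:=\kappa(a^*)$.
Let $W$ be a short loop through $a^*$ that minimizes $\bar\lambda:=c(W)/\kappa(W)$.
The epoch ends as soon as $\lambda\le\bar\lambda$ or an edge ceases to be available.
In the first case $a^*$ is no longer alive.
So a phase has at most $m+n$ epochs.

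\subsection{Number of Pivots}

\begin{lemma}\label{lem:epoch}
An epoch contains $O(mn^2\log m)$ sweeps.
\end{lemma}

\begin{proof}
Group the sweeps into \emph{rounds} of $2n$ sweeps, and consider a round that is completed before the epoch ends.
Let $\lambda_0$ be the value of $u$ at its start and $\lambda_i$ the value after its $i$-th pivot.
Let $Z_i=\lambda_i-\bar\lambda$, and let $Z_{\mathrm{end}}>0$ be this difference at the end of the round.

\emph{Following a loop.}
Let $U_0$ be a short loop that is profitable at $\lambda_0$.
Place a marker at its end.
Whenever the edge of $U_0$ before the marker is not improving, move the marker back over it, stopping at the head of $e$.
In every sweep, each available edge is non-improving at some moment.
So the marker reaches the head of $e$ within the round.

The \emph{marked loop} follows $U_0$ up to the marker and then follows the policy to $u$.
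While it is profitable, \eqref{eq:suffix} shows that the marked node has negative value, also after the next move or pivot.
So the marked loop stays well defined.
A move does not decrease its gain, since the edge crossed is not improving.
A pivot does not decrease its gain evaluated at the old $\lambda$.
Indeed, every edge $a=(w,w')$ of the new policy satisfies $c(a)+\gamma(a)\val(w')\le\val(w)$ for the old values.
Once the marker is at the head of $e$, the marked loop is a cycle of the policy and has gain $0$.

Let $U_i$ be the marked loop just after the $i$-th pivot.
We have shown that there is a $p\le2nm$ with
\begin{equation}\label{eq:chain}
\gain_{U_i}(\lambda_{i-1})\ge\gain_{U_{i-1}}(\lambda_{i-1})>0\quad(1\le i\le p),\qquad\gain_{U_p}(\lambda_p)\le0 .
\end{equation}
Each $U_i$ has at most $3n$ edges, all alive at the start of the epoch, so $\kappa(U_i)\le3n\kappa^*$.
Summing the losses in~\eqref{eq:chain} gives
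\begin{equation}\label{eq:gain}
\gain_{U_0}(\lambda_0)\le3n\kappa^*(Z_0-Z_{\mathrm{end}}).
\end{equation}
For $U_0=W$ the left side is $\kappa(W)Z_0\ge\kappa^*Z_0$, and hence
\begin{equation}\label{eq:geometric}
Z_{\mathrm{end}}\le\Bigl(1-\frac1{3n}\Bigr)Z_0 .
\end{equation}

\emph{Charging the round to an edge.}
Let $\phi$ be the optimal values in the graph of available edges when $u$ is made a terminal of value $\phi(u)=\bar\lambda$.
For $a=(w,w')$, put $\delta(a)=c(a)+\gamma(a)\phi(w')-\phi(w)$.
These numbers are fixed throughout the epoch, and $\delta(a)\ge0$ for available edges that do not leave $u$.
For a loop $U=(e,e_2,\dots,e_\ell)$ with $\ell\le3n$, telescoping gives
\begin{equation}\label{eq:telescope}
-\gain_U(\bar\lambda)=\delta(e)+\sum_{i=2}^{\ell}\omega_i\,\delta(e_i).
\end{equation}
Here each $\omega_i$ is a product of fewer than $3n$ discount factors, so $\omega_i\in[1/2,1]$.

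Taking $U=W$ shows $\delta(e)\le0$.
Since $\bar\lambda<c(e)$, this implies $\phi(v)<0$.
So an optimal policy for $\phi$ leads from $v$ to $u$.
Together with $e$ it forms a short loop whose gain at $\bar\lambda$ is $-\delta(e)$, and whose gain at $\lambda_0$ is larger.
By~\eqref{eq:gain} we get $0\le-\delta(e)\le3n\kappa^*Z_0$.

Now take $U_0=W$ in~\eqref{eq:chain}, and let $h_i=-\gain_{U_i}(\bar\lambda)$.
The normalized gain
\[
\frac{\gain_{U_i}(\lambda_i)}{Z_i}=\kappa(U_i)-\frac{h_i}{Z_i}
\]
is at least $\kappa^*$ for $i=0$ and at most $0$ for $i=p$.
By~\eqref{eq:chain}, step $i$ lowers it by at most $h_i(1/Z_i-1/Z_{i-1})$.
So some $i$ has $h_i\ge\kappa^*Z_{\mathrm{end}}/(2nm)$.
Also $h_i<\kappa(U_i)Z_{i-1}\le3n\kappa^*Z_0$, because $U_i$ is profitable at $\lambda_{i-1}$.
Let $a$ maximize $\delta(a)$ among the edges of $U_i$ other than $e$.
Then~\eqref{eq:telescope} yields
\[
\frac{\kappa^*Z_{\mathrm{end}}}{6n^2m}\le\delta(a)\le12n\kappa^*Z_0 .
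\]
Charge the round to $a$.
By~\eqref{eq:geometric}, these inequalities hold for a fixed edge in only $O(n\log m)$ rounds of the epoch.
So the epoch has $O(mn\log m)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
After phase $m$ no edge is improving, so the policy is optimal.
It remains to bound the part of a phase in which no edge is alive.

A pivot that lowers $\lambda$ makes $\val(v)$ negative, since $\lambda\le c(e)$.
The new policy then has a cycle through $u$, and this cycle was a profitable loop before the pivot.
So $\lambda$ is constant once no edge is alive.
In the last policy of the phase, every node of negative value has a path to $u$ with fewer than $n$ edges, all of which were available throughout.
By induction along these paths, all nodes have their final values after $n$ further complete sweeps.

By Lemma~\ref{lem:epoch}, a phase therefore has $O(m^2n^2\log m)$ sweeps.
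There are $m$ phases, and a sweep makes at most $m$ pivots.
\end{proof}

\section{Conclusion}

The signs of the reduced costs and logarithmic memory suffice to find a minimum ratio cycle in a strongly polynomial number of pivots.
For general linear programs, no rule achieves a polynomial bound from this information, even with $n/\log^9n$ bits of memory.
The main open problem is to extend the lower bound to rules that also see the basis.
Such a rule can store information in its choice among identical columns, and our construction does not erase that information.
It would also be interesting to know whether the lower bound holds for the linear programs of stochastic Markov decision processes.

\end{document}
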